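\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\title[Optimal ASIP for non-stationary intermittent systems]{The optimal almost sure invariance principle for non-stationary intermittent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the almost sure invariance principle (ASIP) for Lipschitz observations along an arbitrary sequence of Pomeau--Manneville maps with parameters at most $\alpha<1/2$. The variance $\Sigma_n^2$ is only assumed to be unbounded, and the error is $o(\Sigma_n^{2\alpha}(\log\Sigma_n)^{\alpha+\epsilon})$. An integral test decides exactly which rates hold for this class of systems, and the range of $\alpha$ cannot be enlarged. Applications to nearby maps and to random compositions are given.
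\end{abstract}

\maketitle

\section{Introduction}

An almost sure invariance principle (ASIP) couples Birkhoff sums $S_n$, of variance $\Sigma_n^2$, with a Brownian motion $B$ so that $S_n-B_{\Sigma_n^2}$ is almost surely much smaller than $\Sigma_n$. The central limit theorem (CLT), its functional version and the law of the iterated logarithm (LIL) are consequences. When the map changes with time, $\Sigma_n$ can diverge arbitrarily slowly. One therefore wants to know how much growth is needed, and how small the error can be.

For sequences of uniformly expanding maps, Haydn, Nicol, T\"or\"ok and Vaienti \cite{HNTV} proved an ASIP under polynomial growth of the variance. Dolgopyat and Hafouta \cite{DH} removed the growth condition and obtained the error $o(\Sigma_n^{1/2+\epsilon})$.

For sequences of Pomeau--Manneville maps with parameters bounded by $\alpha$, memory is lost only at a polynomial rate \cite{AHNTV,KL}. Following the CLT of \cite{NTV}, Su \cite{Su} proved an ASIP when
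\[
\alpha<\frac18,\qquad \Sigma_n^2\succsim n^\gamma,\qquad \gamma>\frac12+\frac{1+2\alpha}{4(1-2\alpha)},
\]
with error $o(\Sigma_n^{1-\epsilon})$ for some small $\epsilon$. In \cite{Su2} he reached all $\alpha<1/2$ and vector-valued observations, again with a polynomial growth condition and a small $\epsilon$. Recently Fleming-V\'azquez and Wang \cite{FW} obtained the functional CLT, with rates, for $\gamma>2\alpha$. They also showed that their threshold is essentially sharp in the class of all systems satisfying their correlation bound. For a single map, Cuny, Dedecker, Korepanov and Merlev\`ede \cite{CDKM} found the error $o(n^\alpha(\log n)^{\alpha+\epsilon})$ and showed that $\epsilon=0$ is impossible.

Here we show that for sequences of Pomeau--Manneville maps no growth condition is needed, and that the stationary rate holds with $\Sigma_n^2$ in place of $n$. To our knowledge even the CLT is new in this generality. Since correlation bounds alone cannot give this, we use two features of the maps. First, an orbit trapped near $0$ follows a deterministic drift, and for Lipschitz observations such a drift forces a definite amount of variance (Lemma \ref{key}). Second, the time-reversed dynamics is a monotone Markov chain (Lemma \ref{monotone}), so loss of memory turns into a pathwise coupling.

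Several other ideas are borrowed. The reverse martingale decomposition is that of \cite{NTV,Su}. Blocks measured by variance appear in \cite{DH,FW}. Applying Sakhanenko's theorem twice, once conditionally, is the idea of Berkes, Liu and Wu \cite{BLW}. It was combined with $L^1$ couplings in \cite{CDM,CDKM} and adapted to non-stationary time series in \cite{KW}. We do not treat H\"older or vector-valued observations.

\section{Definitions and notations}

Fix $0<\alpha\le\frac12$ and put $p:=1/\alpha$. For $0<\beta\le\alpha$ let
\[
T_\beta(x)=\begin{cases}x+2^\beta x^{1+\beta},&0\le x\le\frac12,\\ 2x-1,&\frac12<x\le1.\end{cases}
\]
Given $\beta_k\in(0,\alpha]$, write $T_k:=T_{\beta_k}$, and let $P_k$ be the transfer operator of $T_k$ with respect to Lebesgue measure $m$. Set
\[
T_i^j:=T_j\circ\dots\circ T_i,\quad T^n:=T_1^n,\quad P_i^j:=P_j\circ\dots\circ P_i,\quad h_n:=P_1^n\mathbf 1,
\]
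where empty compositions are the identity. We regard $x_n:=T^nx$ as a random variable on $([0,1],m)$; its density is $h_n$. We write $\PP,\E$ for probability and expectation on this space and on its extensions. The inverse branches of $T_k$ are $g_k:[0,1]\to[0,\frac12]$ and $g_*(x):=(x+1)/2$.

The words increasing and decreasing are meant in the weak sense. Let
\begin{align*}
C_a:=\Big\{f\in C(0,1]\cap L^1:\ &f\ge0,\ f\text{ decreasing},\\
&x^{1+\alpha}f\text{ increasing},\ f(x)\le ax^{-\alpha}\!\int f\,dm\Big\}.
\end{align*}

\begin{theorem}[see \cite{LSV,AHNTV,KL}]\label{memory}
There are $a\ge4$ and $c,C>0$, depending only on $\alpha$, such that:
\begin{enumerate}
\item[(a)] $P_kC_a\subset C_a$ for all $k$, and $f\ge c\int f\,dm$ for all $f\in C_a$;
\item[(b)] if $f_1,f_2\in C_a$ have the same integral, then for $k\ge0$ and $n\ge1$,
\[
\|P_{k+1}^{k+n}(f_1-f_2)\|_{L^1}\le Cn^{1-p}\int f_1\,dm.
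\]
\end{enumerate}
\end{theorem}

Part (a) is from \cite{LSV,AHNTV}. Part (b), with no logarithmic factor, is \cite[Theorem 1.1]{KL}; the uniformity of the constant is established in Section 3 of that paper. In particular $c\le h_n(x)\le ax^{-\alpha}$.

\begin{corollary}\label{decay}
If $v$ is Lipschitz and $\int vh_k\,dm=0$, then for all $n\ge0$,
\[
\|P_{k+1}^{k+n}(vh_k)\|_{L^1}\le C_\alpha\Lip(v)(1+n)^{1-p}.
\]
\end{corollary}

\begin{proof}
We argue as in \cite{LSV}. Assume $\Lip(v)\le1$, so that $|v|\le1$. Let $\chi$ be either $v+3-x$ or $3-x$. It is decreasing, $2$-Lipschitz, and takes values in $[1,4]$. Hence $f=\chi h_k+2a$ is decreasing, $(x^{1+\alpha}f)'\ge-2ax+2ax^\alpha\ge0$, and $f\le6ax^{-\alpha}\le ax^{-\alpha}\int f\,dm$. Thus $vh_k$ is a difference of two elements of $C_a$ with the same bounded integral.
\end{proof}

\begin{theorem}[Sakhanenko \cite{Sak}, see also \cite{Shao}]\label{sakh}
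Let $r>2$, and let $\xi_1,\dots,\xi_n\in L^r$ be independent and centered. They can be coupled with independent centered Gaussian variables $G_k$ such that $\E G_k^2=\E\xi_k^2$ and
\[
\E\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-G_i)\Big|^r\le C_r\sum_{k\le n}\E|\xi_k|^r,
\]
where $C_r$ depends only on $r$.
\end{theorem}

Any coupling can be realized on an extension of the original probability space \cite[Theorem 6.10]{Kal}. We use this without further comment.

\begin{corollary}\label{condsakh}
Let $r>2$ and $1\le b_k\uparrow\infty$. Suppose that the variables $\xi_k$ are independent and centered conditionally on a random element $H$ of a Polish space, and that $\sum_k\E|\xi_k|^r/b_k^r<\infty$. Then there are $G_k$ which, conditionally on $H$, are independent centered Gaussian variables with variances $\E(\xi_k^2|H)$, and
\[
\sum_{k\le n}(\xi_k-G_k)=o(b_n)\quad\text{a.s.}
\]
\end{corollary}

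\begin{proof}
Apply Theorem \ref{sakh} to the conditional laws, independently on each group $\{k:2^j\le b_k<2^{j+1}\}$. A coupling minimizing the left side in that theorem can be chosen measurably in $H$ \cite[Corollary 5.22]{Vil}. The maximal errors $\mathcal E_j$ on the groups satisfy $\sum_j2^{-jr}\E\mathcal E_j^r<\infty$. Hence $\mathcal E_j=o(2^j)$ and $\sum_{i\le j}\mathcal E_i=o(2^j)$ a.s.
\end{proof}

Our observations are functions $\phi_k:[0,1]\to\mathbb R$ with
\begin{equation}\label{obs}
\sup_k\Lip(\phi_k)\le\Lambda<\infty,\qquad\int\phi_k\circ T^k\,dm=0.
\end{equation}
The setting of \cite{Su} is the case $\phi_k=\phi-\int\phi\circ T^k\,dm$. Put
\[
S_n:=\sum_{k=1}^n\phi_k\circ T^k,\qquad\Sigma_n^2:=\E S_n^2.
\]

\begin{definition}[ASIP with a rate]
A \emph{rate} is a function $b:[1,\infty)\to(0,\infty)$ such that $b(t)/t^\alpha$ is increasing. The sequence $(\phi_k\circ T^k)_{k\ge1}$ satisfies the \emph{ASIP with rate $b$} if $\Sigma_n\to\infty$ and some extension of $([0,1],m)$ carries a standard Brownian motion $B$ with
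\[
S_n-B_{\Sigma_n^2}=o\big(b(\Sigma_n^2)\big)\quad\text{a.s.}
\]
\end{definition}

\begin{notation}
We write $A\precsim A'$ if $A\le CA'$, and $A\approx A'$ if $A\precsim A'\precsim A$. Constants depend only on $\alpha$ and $\Lambda$ unless indicated otherwise. Time intervals $I=(i,j]$ consist of integers, $|I|=j-i$, and
\[
S_I:=S_j-S_i,\qquad S_I^*:=\max_{i\le k\le n\le j}|S_n-S_k|,\qquad D_I:=\sum_{k\in I}\phi_k(0).
\]
\end{notation}

Corollary \ref{decay} gives
\begin{equation}\label{cov}
|\E\,\phi_k(x_k)\phi_n(x_n)|\precsim(1+|n-k|)^{1-p}.
\end{equation}
For $\alpha<\frac12$ it follows that $\E S_I^2\precsim|I|$ and $|\Sigma_{n+1}^2-\Sigma_n^2|\precsim1$.

\section{The main theorem}

\begin{theorem}[ASIP]\label{thm}
Let $0<\beta_k\le\alpha<\frac12$ and assume \eqref{obs}. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\sup_n\Sigma_n<\infty$, and $\sup_n|S_n|\in L^2(m)$.
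\item[(ii)] $\Sigma_n\to\infty$, and $(\phi_k\circ T^k)_{k\ge1}$ satisfies the ASIP with every rate $b$ such that
\begin{equation}\label{test}
\sum_{n\ge1}b(n)^{-1/\alpha}<\infty.
\end{equation}
\end{enumerate}
In case (ii) there are also independent centered Gaussian variables $G_k$ with
\[
S_n-\sum_{k\le n}G_k=o\big(b(\Sigma_n^2)\big)\ \text{a.s.},\qquad\sum_{k\le n}\E G_k^2=\Sigma_n^2+o\big(b(\Sigma_n^2)^2\big).
\]
\end{theorem}

In particular, whenever the variance is unbounded, for each $\epsilon>0$ one can arrange that
\[
S_n=B_{\Sigma_n^2}+o\big(\Sigma_n^{2\alpha}(\log\Sigma_n)^{\alpha+\epsilon}\big)\quad\text{a.s.}
\]
So the self-norming CLT and LIL hold, and the ASIP as defined in \cite{Su} holds with every exponent $\epsilon<1-2\alpha$. Neither \eqref{test} nor $\alpha<\frac12$ can be relaxed.

\begin{theorem}[Sharpness]\label{sharp}
Let $\beta_k=\alpha$ and $\phi_k(x)=x-\int T^k\,dm$ for all $k$. Let $B$ be any standard Brownian motion on an extension of $([0,1],m)$.
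\begin{enumerate}
\item[(i)] If $\alpha<\frac12$, then $\Sigma_n^2\approx n$ for large $n$. For every rate $b$ violating \eqref{test}, $\limsup_n|S_n-B_{\Sigma_n^2}|/b(\Sigma_n^2)=\infty$ with positive probability.
\item[(ii)] If $\alpha=\frac12$, then $\limsup_n|S_n-B_{\Sigma_n^2}|/\Sigma_n=\infty$ with positive probability.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm} has six steps.

\smallskip\noindent\textbf{First step.} Decompose $S_n$ along the reversed Markov chain, and show that this chain is monotone.

\smallskip\noindent\textbf{Second step.} Bound the remainder of the decomposition in Lipschitz norm away from $0$.

\smallskip\noindent\textbf{Third step.} Show that drift at $0$ costs variance.

\smallskip\noindent\textbf{Fourth step.} Deduce maximal inequalities in which variance replaces time.

\smallskip\noindent\textbf{Fifth step.} Approximate block sums by functions of two consecutive independent variables.

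\smallskip\noindent\textbf{Sixth step.} Construct the Brownian motion and compare variances.

\smallskip
We assume $\alpha<\frac12$, that is $p>2$, in all six steps. Lemmas \ref{branches} and \ref{restart} also hold for $\alpha=\frac12$, with the same proofs.

\subsection*{Step 1: Decomposition}

For $I=(i,j]$ put
\[
z(I):=g_{i+1}\circ\dots\circ g_j(1),\qquad\kappa(I):=z(I)^{-\alpha}-1.
\]

\begin{lemma}\label{branches}
Let $I=(i,j]$, and let $g$ be any inverse branch of $T_{i+1}^j$.
\begin{enumerate}
\item[(a)] $g$ is increasing and concave, and $x^{1+\alpha}g'(x)$ is increasing.
\item[(b)] $\kappa(I\cup I')\ge\kappa(I)+\kappa(I')$ for $I'=(j,n]$.
\item[(c)] $g(1)-g(0)\le z(I)\precsim(1+|I|)^{-p}$.
\item[(d)] $\sum_{k\in I}z(I)^{\beta_k}\le\log_2(1/z(I))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Compositions of increasing concave maps are increasing and concave. Put $\Theta_g(x)=(x/g(x))^{1+\alpha}g'(x)$, so that $\Theta_{g\circ\tilde g}=(\Theta_g\circ\tilde g)\,\Theta_{\tilde g}$. Clearly $\Theta_{g_*}$ is increasing. With $s=(2g_k(x))^{\beta_k}$,
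\[
\Theta_{g_k}(x)=\frac{(1+s)^{1+\alpha}}{1+(1+\beta_k)s},
\]
which is increasing in $s$ and at least $1$. So $\Theta_g$ is increasing, and hence so is $x^{1+\alpha}g'$.

(b) For $g=g_{i+1}\circ\dots\circ g_j$ we have $\Theta_g\ge1$. This says that $g(x)^{-\alpha}-x^{-\alpha}$ is decreasing. Compare its values at $z(I')$ and at $1$.

(c) By concavity and $g_k(t)\ge t/2$, both $g_k$ and $g_*$ map an interval of length $t$ to one of length at most $g_k(t)$. This gives the first inequality. By (b), $\kappa(I)\ge(2^\alpha-1)|I|$, which gives the second.

(d) Let $z=z(I)$ and $z_k=z((k,j])\ge z$. Then $z_k/z_{k-1}\ge1+z^{\beta_k}\ge2^{z^{\beta_k}}$. Multiply over $k\in I$.
\end{proof}

Let $\cR:=\{k\ge1:x_{k-1}>\frac12\}$, and let $\cF_n$ be generated by the events $\{k\in\cR\}$, $k\le n$. Call $I$ \emph{laminar} if $I\cap\cR=\emptyset$.

\begin{lemma}\label{restart}
\begin{enumerate}
\item[(a)] If $A\in\cF_n$ and $A\subset\{n\in\cR\}$, then for every Borel set $E$,
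\[
\PP(A\cap\{x_n\in E\})\le3\,\PP(A)\,m(E)\precsim\PP(A)\,\PP(x_n\in E).
\]
\item[(b)] $\hat S_n:=\E(S_n|\cF_n)$ satisfies $|\hat S_n-S_n|\precsim1$.
\item[(c)] $\PP(I\text{ is laminar})\precsim z(I)^{1-\alpha}$, and $|S_I-D_I|\precsim1$ when $I$ is laminar.
\end{enumerate}
\end{lemma}

\begin{proof}
On an atom of $\cF_n$ inside $\{n\in\cR\}$, the conditional density of $x_n$ is proportional to $g'\circ g_*$, for an inverse branch $g$ of $T^{n-1}$. By Lemma \ref{branches}(a), $g'$ varies on $[\frac12,1]$ by a factor of at most $2^{1+\alpha}<3$. Together with $h_n\ge c$ this proves (a).

On an atom of $\cF_n$, $x_k$ varies by at most $z((k,n])$, and these numbers have bounded sum over $k\le n$. This proves (b). Finally, $(i,j]$ is laminar exactly when $x_i\le z((i,j])$, and then $x_k\le z((k,j])$ for $i\le k\le j$. This proves (c).
\end{proof}

Given $x_k=x$, the point $x_{k-1}$ equals $g_*(x)$ with probability
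\[
q_k(x):=\frac{h_{k-1}(g_*x)}{2h_k(x)},
\]
and equals $g_k(x)$ otherwise. Define $F_0:=0$ and
\[
F_n:=\frac1{h_n}\sum_{k=1}^nP_{k+1}^n(\phi_kh_k),\qquad\Delta_k:=F_{k-1}\circ g_*-F_{k-1}\circ g_k.
\]
Then $F_n(x_n)=\E(S_n|x_n)$, and
\begin{equation}\label{recursion}
F_k=\phi_k+F_{k-1}\circ g_k+q_k\Delta_k.
\end{equation}
The variables $\psi_k:=F_{k-1}(x_{k-1})-\E(F_{k-1}(x_{k-1})|x_k)$ are reverse martingale differences, and
\begin{equation}\label{martingale}
S_{(i,j]}=\sum_{i<k\le j}\psi_k+F_j(x_j)-F_i(x_i).
\end{equation}
Put $e_k:=\E\psi_k^2$, $e(I):=\sum_{k\in I}e_k$ and $\sigma_n^2:=e((0,n])$. By orthogonality,
\begin{equation}\label{lower}
\Sigma_n^2=\sigma_n^2+\E F_n(x_n)^2\ge\sigma_n^2.
\end{equation}

\begin{lemma}[monotonicity]\label{monotone}
The function $q_k$ is increasing. Moreover $q_k\approx1/h_k$, $1-q_k\approx1$, and $e_k\approx\int\Delta_k^2\,dm$.
\end{lemma}

\begin{proof}
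We have $h_k=(h_{k-1}\circ g_k)\,g_k'+\frac12h_{k-1}\circ g_*$, so $h_k$ is smooth on $(0,1]$. We show by induction that it is log-convex. If $\log h_{k-1}$ is convex and decreasing, its compositions with the concave maps $g_k$ and $g_*$ are convex. So is $\log g_k'=-(\log T_k')\circ g_k$, because $\log T_k'$ is concave and increasing on $[0,\frac12]$. Sums of log-convex functions are log-convex, which completes the induction.

Thus $\lambda:=-h_{k-1}'/h_{k-1}$ is decreasing, and $0\le\lambda(y)\le(1+\alpha)/y$ by the cone conditions. Put $u=g_k(x)$, $y=g_*(x)$ and $s=T_k'(u)-1\le1+\beta_k$. Then $T_k''(u)=\beta_ks/u$ and
\begin{equation}\label{odds}
\frac{q_k(x)}{1-q_k(x)}=\frac{h_{k-1}(y)\,T_k'(u)}{2h_{k-1}(u)}.
\end{equation}
The logarithmic derivative of \eqref{odds} with respect to $x$ is
\[
\frac{\beta_ks}{u(1+s)^2}+\frac{\lambda(u)}{1+s}-\frac{\lambda(y)}2\ \ge\ \frac1{(1+s)^2}\Big(\frac{\beta_ks}u-\lambda(y)\frac{s^2-1}2\Big).
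\]
This is nonnegative if $s\le1$. If $s>1$, then $(s^2-1)/2\le\beta_ks$. Also $y\ge(1+u)/2\ge3u/2$, so $\lambda(y)\le1/u$. The expression is again nonnegative, and $q_k$ is increasing.

Since $h_{k-1}\approx1$ on $[\frac12,1]$, we have $q_kh_k\approx1$. The ratio \eqref{odds} is at most $5/4$, so $1-q_k\approx1$. Finally $e_k=\int q_k(1-q_k)\Delta_k^2h_k\,dm$.
\end{proof}

\subsection*{Step 2: Uniform bound}

\begin{lemma}\label{uniform}
We have $\E|F_n(x_n)|\precsim1$. The functions $F_n$ are uniformly bounded and uniformly Lipschitz on $[\frac12,1]$.
\end{lemma}

\begin{proof}
Put $f_{k,n}=P_{k+1}^n(\phi_kh_k)$ and $\varepsilon=(1+n-k)^{1-p}$. By Corollary \ref{decay}, $\|f_{k,n}\|_{L^1}\precsim\varepsilon$. Summing over $k$ gives the first claim. As $h_n$, $1/h_n$ and $h_n'$ are uniformly bounded on $[\frac12,1]$, it remains to prove $|f_{k,n}|+|f_{k,n}'|\precsim\varepsilon$ a.e.\ there.

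Let $i\le n$, $\mathcal P=P_{i+1}^n$ and $z=z((i,n])$. By Lemma \ref{branches}, each inverse branch $g$ of $T_{i+1}^n$ satisfies $x|g''|\le2g'$ and $xg'(x)\le g(x)-g(0)\le\min(g(x),z)$. Differentiating $\mathcal Pf=\sum_g(f\circ g)g'$, for $f$ locally Lipschitz on $(0,1]$, we get
\begin{equation}\label{LY}
x|(\mathcal Pf)'|\le2\,\mathcal P|f|+\mathcal P\big(\min(x,z)|f'|\big)\quad\text{a.e.}
\end{equation}
Taking $i=k$ and $f=\phi_kh_k$ shows that $x|f_{k,n}'|\precsim h_n\precsim x^{-\alpha}$ for all $n\ge k$.

Now take $i=\lfloor(k+n)/2\rfloor$ and $f=f_{k,i}$. Then
\[
\min(x,z)|f'|\precsim w(x):=x^{-\alpha}\min(1,z/x),\qquad\int w\,dm\precsim z^{1-\alpha}\precsim\varepsilon.
\]
Since $w$ is decreasing, so is $\mathcal Pw$. Hence $\mathcal Pw\precsim\varepsilon$ on $[\frac12,1]$. By \eqref{LY} applied to $|f|$, the function $V=\mathcal P|f|$ satisfies $|V'|\precsim V+\varepsilon$ on $[\frac12,1]$. Also $\int V\,dm=\|f_{k,i}\|_{L^1}\precsim\varepsilon$. Gronwall's inequality gives $V\precsim\varepsilon$ on $[\frac12,1]$. Thus $|f_{k,n}|\le V\precsim\varepsilon$ there, and \eqref{LY} applied to $f$ bounds $f_{k,n}'$.
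\end{proof}

\section{Proofs of Theorems \ref{thm} and \ref{sharp}}

\subsection*{Step 3: Drift costs variance}

A Lipschitz coboundary of a single map vanishes at its fixed points. The next lemma is a quantitative, time-dependent form of this fact. By Lemma \ref{restart}(c), it bounds the probability of being trapped during a drifting interval by the variance produced in that interval.

\begin{lemma}\label{key}
There is $K=K(\alpha,\Lambda)>0$ such that $|D_I|\ge K$ implies $z(I)^{1-\alpha}\precsim e(I)$.
\end{lemma}

\begin{proof}
Let $I=(i,j]$, $\ell=|I|$ and $\delta=1/\ell$. Taking $K\ge2\Lambda$, we have $\delta\le\frac12$. Set
\[
w(x)=2\delta^{-2}(\delta-x)_+,\qquad A_k=\int F_kw\,dm,\qquad d_k=(\ell e_k)^{1/2}.
\]
By Lemma \ref{monotone} and Cauchy--Schwarz, $\ell\int_0^{2\delta}|\Delta_k|\,dm\precsim d_k$. For $0<u\le\delta$,
\[
F_{k-1}(u)=F_{k-1}(g_*T_ku)-\Delta_k(T_ku),\qquad\tfrac12\le g_*T_ku\le\tfrac12+\delta.
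\]
Lemma \ref{uniform} and $T_k'\ge1$ therefore give
\begin{equation}\label{osc}
\ell\int_0^\delta|F_{k-1}-F_{k-1}(\tfrac12)|\,dm\precsim\delta+d_k,\qquad|A_{k-1}|\precsim1+d_k.
\end{equation}
On $[0,\delta]$ both $w$ and $\tilde w:=(w\circ T_k)T_k'$ are probability densities, and $|\tilde w-w|\precsim\ell\delta^{\beta_k}$. Integrating \eqref{recursion} against $w$ yields
\[
A_k-A_{k-1}=\int\phi_kw\,dm+\int_0^\delta\big(F_{k-1}-F_{k-1}(\tfrac12)\big)(\tilde w-w)\,dm+\int q_k\Delta_kw\,dm.
\]
Since $q_k$ is increasing, we obtain
\begin{equation}\label{increment}
|A_k-A_{k-1}-\phi_k(0)|\precsim\delta+\big(\delta^{\beta_k}+q_k(\delta)\big)d_k.
\end{equation}

Next we estimate $q_k(\delta)$. Using $\delta/2\le g_k(\delta)\le\delta$ and the cone conditions,
\[
\frac{h_{k-1}(\delta)}{1+3\delta^{\beta_k}}\le h_{k-1}(g_k\delta)\,g_k'(\delta)=(1-q_k(\delta))h_k(\delta)\le3h_{k-1}(\delta).
\]
So $y_k:=1/h_k(\delta)$ satisfies $y_{k-1}\approx y_k\approx q_k(\delta)$ and
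\[
q_k(\delta)y_{k-1}\le y_{k-1}-y_k+3\delta^{\beta_k}y_{k-1}.
\]
Summing gives $\sum_{k\in I}q_k(\delta)^2\precsim1+\sum_{k\in I}\delta^{\beta_k}q_k(\delta)$. By Cauchy--Schwarz,
\[
\sum_{k\in I}q_k(\delta)^2\precsim1+\sum_{k\in I}\delta^{2\beta_k}.
\]

Now sum \eqref{increment} over $i<k<j$, and bound $A_i$ and $A_{j-1}$ by \eqref{osc}. As $\ell\delta=1$ and $\sum_{k\in I}d_k^2=\ell e(I)$, another use of Cauchy--Schwarz gives
\[
|D_I|\le C_0+C_0\,e(I)^{1/2}\Big(\ell+\sum_{k\in I}\ell^{1-2\beta_k}\Big)^{1/2}.
\]
Let $z=z(I)$. By Lemma \ref{branches}(c), $\ell\precsim z^{-\alpha}\le z^{-1/2}$. Hence, by Lemma \ref{branches}(d) and $\alpha<\frac12$,
\[
\ell+\sum_{k\in I}\ell^{1-2\beta_k}\precsim z^{-1/2}\Big(1+\sum_{k\in I}z^{\beta_k}\Big)\le z^{-1/2}\big(1+\log_2(1/z)\big)\precsim z^{\alpha-1}.
\]
It suffices to take $K\ge C_0+1$.
\end{proof}

\subsection*{Step 4: Maximal inequalities}

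Let $s_0=0$, and let $s_n$ be the first $s>s_{n-1}$ with $|D_{(s_{n-1},s]}|\ge K$, as long as one exists. Call the intervals $J_n=(s_{n-1},s_n]$ \emph{cells}; they are deterministic. For an interval $I$ and an integer $t\ge1$ define
\begin{align*}
\mu(I)&:=\sum_{J_n\subset I}z(J_n)^{1-\alpha},\\
Z_I&:=\text{the largest number of cells in a laminar subinterval of }I,\\
N_I(t)&:=\#\{n:J_n\cup\dots\cup J_{n+t-1}\text{ is a laminar subinterval of }I\}.
\end{align*}
An interval $J$ containing exactly $\nu$ cells has $|D_J|\precsim1+\nu$. By Lemma \ref{restart}(c),
\begin{equation}\label{laminar}
|S_J|\precsim1+Z_I\quad\text{for every laminar }J\subset I.
\end{equation}
Also $N_I(t)\ge Z_I-t+1$, so for real $s>0$,
\begin{equation}\label{ZN}
Z_I\mathbf 1_{\{Z_I\ge2s\}}\le2N_I(\lceil s\rceil).
\end{equation}

\begin{lemma}\label{traps}
For all $I$ and all integers $t\ge1$,
\begin{gather*}
\E N_I(t)\precsim\mu(I)t^{1-p},\qquad\PP(Z_I\ge t)\precsim\mu(I)t^{-p},\\
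\E N_I(t)^2\precsim\mu(I)t^{2-p}+\mu(I)^2t^{2-2p}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $E_n$ be the event that $J_n\cup\dots\cup J_{n+t-1}$ is laminar. By Lemma \ref{restart}(c), Lemma \ref{branches}(b) and Jensen's inequality,
\[
\PP(E_n)\precsim\Big(\sum_{k=n}^{n+t-1}\kappa(J_k)\Big)^{1-p}\le t^{-p}\sum_{k=n}^{n+t-1}\kappa(J_k)^{1-p}\precsim t^{-p}\sum_{k=n}^{n+t-1}z(J_k)^{1-\alpha}.
\]
The last inequality uses $z(J_k)\le\frac12$. When we sum over $n$, each cell occurs at most $t$ times. This gives the first bound, and \eqref{ZN} gives the second.

Let $n\le n'$. On $E_n\cap E_{n'}$, either $J_n\cup\dots\cup J_{n'+t-1}$ is laminar, or there is $k\in\cR$ with $s_{n+t-1}<k\le s_{n'-1}$. In the second case split according to the first such $k$. As $E_{n'}$ is determined by $x_k$, Lemma \ref{restart}(a) bounds the probability of this case by $C\PP(E_n)\PP(E_{n'})$. Hence
\[
\E N_I(t)^2\precsim\sum_{d\ge0}\E N_I(t+d)+(\E N_I(t))^2,
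\]
and the third bound follows because $p>2$.
\end{proof}

For $M\ge1$, say that $I=(i,j]$ has \emph{size at most $M$} if $I^-=(i,j-1]$ satisfies $\min(|I^-|,e(I^-))\le M$. In that case
\begin{equation}\label{size}
\mu(I)\precsim M,\qquad\E|S_J|\precsim\sqrt M\quad\text{for all intervals }J\subset I.
\end{equation}
Indeed, the last point of $I$ contributes $O(1)$ to both quantities. If $|I^-|\le M$, use $z\le1$ and \eqref{cov}. If $e(I^-)\le M$, use Lemma \ref{key} for the first bound, and \eqref{martingale} with Lemma \ref{uniform} for the second.

The next proof adapts the classical inequalities of Ottaviani and Hoffmann-J{\o}rgensen.

\begin{lemma}\label{maximal}
For every $r\ge2$ there is $K_r\ge1$ such that, if $I$ has size at most $M$, then
\[
\|(S_I^*-K_rZ_I)_+\|_{L^r}\le K_r\sqrt M.
\]
In particular $\|S_I^*\|_{L^2}\precsim\sqrt M$.
\end{lemma}

\begin{proof}
Let $I=(i,j]$ and $\lambda\ge C_1\sqrt M$, where $C_1$ is large. By Lemma \ref{restart}(b) we may assume $|\hat S_k-S_k|\le\lambda/16$ for all $k$. For $i\le n\le j$, the event
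\[
O_n=\{|S_k-S_n|>\lambda\text{ for some }k\in\cR\cap(n,j]\}
\]
is determined by $x_n$. Let $\tau$ be the first $k\in\cR\cap(n,j]$ with $|\hat S_k-\hat S_n|>\lambda/2$, and $\tau=\infty$ if there is none. Then $O_n\subset\{\tau<\infty\}$. For large $C_1$, Lemma \ref{restart}(a) and \eqref{size} give
\[
\PP(\tau=k,\ |S_j-S_k|>\lambda/8)\le\tfrac12\PP(\tau=k).
\]
On the rest of $\{\tau=k\}$ we have $|S_j-S_n|>\lambda/4$. Therefore
\[
\PP(O_n)\le2\,\PP(|S_j-S_n|>\lambda/4)\precsim\sqrt M/\lambda.
\]

Put $\tau_0=i$, and let $\tau_{l+1}$ be the first $k\in\cR\cap(\tau_l,j]$ with $|\hat S_k-\hat S_{\tau_l}|>2\lambda$. If $\tau_l=n$ and $\tau_{l+1}<\infty$, then $O_n$ occurs. By Lemma \ref{restart}(a) and induction,
\[
\PP(\tau_l<\infty)\le(C\sqrt M/\lambda)^l.
\]
For $\tau_l<k\le\min(\tau_{l+1},j)$, let $k'$ be the last point of $\cR\cup\{\tau_l\}$ strictly before $k$. Then $|\hat S_{k'}-\hat S_{\tau_l}|\le2\lambda$ and $(k',k-1]$ is laminar. So $|S_k-S_{\tau_l}|\precsim\lambda+Z_I$ by \eqref{laminar}. It follows that $S_I^*\le Cl(\lambda+Z_I)$ on $\{\tau_l=\infty\}$, whence
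\[
\PP(S_I^*-ClZ_I>Cl\lambda)\le(C\sqrt M/\lambda)^l\qquad(\lambda\ge C_1\sqrt M).
\]
Fix $l>r$ and integrate in $\lambda$ to get the first claim. The second follows because $\E Z_I^2\precsim M$, by Lemma \ref{traps} and \eqref{size}.
\end{proof}

Every interval $I$ has size at most $1+e(I)$, so
\begin{equation}\label{upper}
\E(S_I^*)^2\precsim1+e(I).
\end{equation}
If $\sum_ke_k<\infty$, this gives case (i) of Theorem \ref{thm}. In Steps 5 and 6 we assume $\sum_ke_k=\infty$. Then $\Sigma_n\to\infty$ by \eqref{lower}.

\subsection*{Step 5: Approximation of block sums}

\subsubsection*{Choice of blocks}
Let $b$ be a rate satisfying \eqref{test}, normalized by $b(1)=1$. Define
\[
M_0=1,\qquad M_{j+1}=\min\big(b(2^{j+1}),\sqrt2M_j\big),\qquad\epsilon_j=2^jM_j^{-p}.
\]
Then $M_j\le b(2^j)$ and $2^\alpha\le M_{j+1}/M_j\le\sqrt2$. So $\epsilon_j$ is decreasing and at most $1$. It is summable, by \eqref{test} and
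\[
\epsilon_{j+1}\le2^{j+1}b(2^{j+1})^{-p}+2^{1-p/2}\epsilon_j.
\]
Hence $j\epsilon_j\to0$. Since $M_j$ grows at least geometrically,
\begin{equation}\label{rho}
\rho_j:=\sum_{i\le j}M_i\sqrt{\epsilon_i}=o\big(M_j/\sqrt j\big).
\end{equation}

Split the indices $l\ge1$ into consecutive groups $\Gamma_0,\Gamma_1,\dots$ with $\#\Gamma_j=\lceil2^j/M_j\rceil$, and put $b_l=M_j$ for $l\in\Gamma_j$. For $L\in\Gamma_j$ we have
\begin{equation}\label{sums}
\sum_{l\ge1}b_l^{1-p}<\infty,\qquad\sum_{l\le L}b_l^{3-p}\precsim\rho_j^2,\qquad\sum_{l\le L}b_l\precsim2^j.
\end{equation}
Let $n_0=0$, and let $I_l=(n_{l-1},n_l]$ be the shortest interval with left endpoint $n_{l-1}$ such that $\min(|I_l|,e(I_l))\ge b_l$. Then $I_l$ has size at most $b_l$. From now on $r:=4p$.

\begin{lemma}\label{tails}
Let $R_l=(S_{I_l}^*-b_l)_+$. Then
\[
\E\min(S_{I_l}^*,b_l)^r\precsim b_l^{r+1-p},\qquad\E R_l\precsim b_l^{2-p},\qquad\Big\|\sum_{l\in\Gamma_j}R_l\Big\|_{L^2}\precsim M_j\sqrt{\epsilon_j}.
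\]
\end{lemma}

\begin{proof}
Let $l\in\Gamma_j$, $M=M_j$ and $W_l=(S_{I_l}^*-K_rZ_{I_l})_+$. By Lemma \ref{maximal}, $\E W_l^r\precsim M^{2p}$. By Lemma \ref{traps} and \eqref{size}, $\E\min(Z_{I_l},M)^r\precsim M^{r+1-p}$. This proves the first bound.

Put $t=\lceil M/(4K_r)\rceil$. By \eqref{ZN},
\[
R_l\le(W_l-M/2)_++2K_rN_{I_l}(t).
\]
Here $\|(W_l-M/2)_+\|_{L^2}\precsim(M^{2-r}\E W_l^r)^{1/2}\precsim M^{1-p}$, and $\E N_{I_l}(t)\precsim M^{2-p}$. This proves the second bound.

Let $I=\bigcup_{l\in\Gamma_j}I_l$. At most one cell crosses each block boundary, so $\mu(I)\le\sum_{l\in\Gamma_j}(\mu(I_l)+1)\precsim2^j$. Also $\sum_{l\in\Gamma_j}N_{I_l}(t)\le N_I(t)$. Lemma \ref{traps} now gives
\[
\Big\|\sum_{l\in\Gamma_j}R_l\Big\|_{L^2}\precsim\epsilon_j+M(\epsilon_j+\epsilon_j^2)^{1/2}\precsim M\sqrt{\epsilon_j}.\qedhere
\]
\end{proof}

\subsubsection*{Monotone coupling}
Let $V_k$ be independent uniform variables on $[0,1]$, independent of $x$. Put
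\[
U_k=\begin{cases}q_k(x_k)V_k,&k\in\cR,\\ q_k(x_k)+(1-q_k(x_k))V_k,&k\notin\cR.\end{cases}
\]
Then $U_k$ is uniform and independent of $(x_k,V_{k+1},V_{k+2},\dots)$. So the $U_k$ are independent, and $(U_1,\dots,U_n)$ is independent of $(x_n,U_{n+1},U_{n+2},\dots)$. Almost surely $x_{k-1}=\Phi_k(x_k)$, where
\[
\Phi_k(y):=\begin{cases}g_*(y),&U_k\le q_k(y),\\ g_k(y),&U_k>q_k(y).\end{cases}
\]
The random maps $\Phi_k$ are increasing, because $q_k$ is increasing and $g_k\le g_*$.

Let $y_l$ have the law of $x_{n_l}$, these variables being independent of each other and of everything above. Then
\[
\eta_l:=\big(y_l,(U_k)_{k\in I_l}\big),\qquad l\ge1,
\]
are independent. For $k\le n_l$ put $x_k^{(l)}:=\Phi_{k+1}\circ\dots\circ\Phi_{n_l}(y_l)$. The sequence $(x_k^{(l)})_{k\le n_l}$ has the law of $(x_k)_{k\le n_l}$.

\begin{lemma}\label{coupling}
$\sum_{k\le n_{l-1}}\E|x_k-x_k^{(l)}|\precsim b_l^{2-p}$.
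\end{lemma}

\begin{proof}
Let $n=n_l$, $\Phi=\Phi_{k+1}\circ\dots\circ\Phi_n$, and $f(y)=\E\Phi(y)$. Then $f=P_{k+1}^n(xh_k)/h_n$. Since $\Phi$ is increasing, $\E|\Phi(y)-\Phi(y')|=|f(y)-f(y')|$. The pair $(x_n,y_l)$ is independent of $\Phi$, so Corollary \ref{decay} gives
\[
\E|x_k-x_k^{(l)}|=\E|f(x_n)-f(y_l)|\le2\big\|P_{k+1}^n\big((x-\E x_k)h_k\big)\big\|_{L^1}\precsim(n-k)^{1-p}.
\]
Sum over $k$, using $n-k\ge|I_l|\ge b_l$.
\end{proof}

Let $\theta_l(t)=\max(-b_l,\min(t,b_l))$, and define
\begin{align*}
X_l&:=\sum_{k\in I_l}\phi_k(x_k),&X_l'&:=\theta_l(X_l)-\E\theta_l(X_l),\\
\tilde X_l&:=\sum_{k\in I_l}\phi_k(x_k^{(l+1)}),&Y_l&:=\theta_l(\tilde X_l)-\E\theta_l(\tilde X_l).
\end{align*}
The variable $Y_l$ is a function of $(\eta_l,\eta_{l+1})$ and has the law of $X_l'$. Note that $|X_l-\theta_l(X_l)|\le R_l$. Lemmas \ref{maximal}, \ref{tails} and \ref{coupling} give
\begin{equation}\label{Y}
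\E|X_l-Y_l|+\E|X_l'-Y_l|\precsim b_l^{2-p},\qquad\E|Y_l|^r\precsim b_l^{r+1-p},\qquad\E Y_l^2\precsim b_l.
\end{equation}
By \eqref{sums}, the series $\sum_l|X_l-Y_l|/b_l$ and $\sum_l\min(S_{I_l}^*/b_l,1)^r$ converge a.s. Kronecker's lemma then yields
\begin{equation}\label{approx}
\max_{n\in I_L}\Big|S_n-\sum_{l\le L}Y_l\Big|\le S_{I_L}^*+\sum_{l\le L}|X_l-Y_l|=o(b_L)\quad\text{a.s.}
\end{equation}

\subsection*{Step 6: Gaussian approximation}

\subsubsection*{Construction of the Brownian motion}
The following version of the argument of \cite{BLW} needs no lower bound on the variances.

\begin{lemma}\label{gauss}
There are a standard Brownian motion $B$ and an increasing deterministic sequence $t_L\ge0$ such that
\[
\sum_{l\le L}Y_l=B_{t_L}+o(b_L)\ \text{a.s.},\qquad t_L=\Var\Big(\sum_{l\le L}Y_l\Big)+O(b_L).
\]
\end{lemma}

\begin{proof}
With $Y_0=v_0=0$, put
\[
u_l=\E(Y_{l-1}+Y_l|\eta_l),\qquad v_l=Y_l-\E(Y_l|\eta_l)-\E(Y_l|\eta_{l+1}).
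\]
The function $v_l$ has mean zero in each of its two arguments separately. So all the $u_l$ and $v_l$ are pairwise orthogonal, and
\begin{equation}\label{hoeffding}
\sum_{l\le L}Y_l=\sum_{l\le L}(u_l+v_l)+\E(Y_L|\eta_{L+1}),
\end{equation}
the last term being orthogonal to the others. By \eqref{Y} and \eqref{sums}, $\sum_l\E|Y_l|^r/b_l^r<\infty$. The same holds for $u_l$, $v_l$ and $\E(Y_l|\eta_{l+1})$, so each of these is $o(b_l)$ a.s.

Let $H=(\eta_{3k})_{k\ge1}$ and
\[
\xi_k'=v_{3k-3}+u_{3k-2}+v_{3k-2},\qquad\xi_k''=u_{3k-1}+v_{3k-1}.
\]
Given $H$, the sums $\xi_k'+\xi_k''$ are independent and centered. Moreover $\xi_k'$ has mean zero in the variable $\eta_{3k-2}$, on which $\xi_k''$ does not depend. Hence
\[
\E\big((\xi_k'+\xi_k'')^2\big|H\big)=(c_k')^2+(c_k'')^2,
\]
where $c_k'=\E((\xi_k')^2|H)^{1/2}$ depends only on $\eta_{3k-3}$ (and $c_1'$ is constant), while $c_k''=\E((\xi_k'')^2|H)^{1/2}$ depends only on $\eta_{3k}$.

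Apply Corollary \ref{condsakh} with the sequence $b_{3k}$. Given $H$, the resulting Gaussian sequence has the law of $(c_k'G_k'+c_k''G_k'')_k$, where the $G_k',G_k''$ are independent standard Gaussian variables independent of $H$. On a further extension we may take it in this form. Thus
\[
\sum_{k\le n}(\xi_k'+\xi_k'')=\sum_{k\le n}(c_k'G_k'+c_k''G_k'')+o(b_{3n})\quad\text{a.s.}
\]
Now regroup the terms:
\[
\zeta_0=c_1'G_1',\qquad\zeta_k=u_{3k}+c_k''G_k''+c_{k+1}'G_{k+1}'\quad(k\ge1).
\]
For $k\ge1$, $\zeta_k$ is a function of $(\eta_{3k},G_k'',G_{k+1}')$, so the $\zeta_k$ are independent and centered. By Jensen's inequality, $\sum_{k\ge1}\E|\zeta_k|^r/b_{3k}^r<\infty$ and $c_{k+1}'G_{k+1}'=o(b_{3k})$ a.s. With $n=\lfloor L/3\rfloor$ we obtain
\[
\sum_{l\le L}Y_l=\sum_{k=0}^n\zeta_k+o(b_L)\quad\text{a.s.}
\]
Apply Corollary \ref{condsakh} to $(\zeta_k)$ with trivial $H$, and realize the Gaussian variables as increments of a Brownian motion. This proves the first claim, with
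\[
t_L=\sum_{k=0}^n\E\zeta_k^2=\sum_{l\le3n+1}(\E u_l^2+\E v_l^2).
\]
The second follows from \eqref{hoeffding} and $\E Y_l^2\precsim b_l$.
\end{proof}

\subsubsection*{Comparison of variances}

\begin{lemma}\label{variance}
If $n\in I_L$ and $L\in\Gamma_j$, then $|\Sigma_n^2-t_L|\precsim\rho_j^2+M_j$ and $t_L\precsim2^j$.
\end{lemma}

\begin{proof}
The variables $Y_k$ and $Y_l$ are independent when $|k-l|\ge2$. So $t_L\precsim2^j$, by \eqref{Y} and \eqref{sums}.

For the rest of this proof, restrict the sums defining $X_L$ and $\tilde X_L$ to $k\le n$, and change $X_L'$ and $Y_L$ accordingly. Then $S_n=\sum_{l\le L}X_l$. The bounds \eqref{Y} and $|X_L-\theta_L(X_L)|\le R_L$ remain valid. The variance of $Y:=\sum_{l\le L}Y_l$ changes by $O(b_L)$. It is therefore enough to prove
\begin{equation}\label{goal}
|\E\,Y(S_n-Y)|+\E(S_n-Y)^2\precsim\rho_j^2.
\end{equation}

Let $\cK_l=\sigma(x_{n_{l-1}},\eta_l,\eta_{l+1},\dots)$. It is independent of $(\eta_1,\dots,\eta_{l-1})$. The variables $d_k:=X_k-Y_k$ and $d_k':=X_k'-Y_k$ are $\cK_l$-measurable for $k\ge l$. We claim that, for $l\le L$,
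\begin{equation}\label{conditional}
\sum_{k\le l}\big(\|\E(d_k|\cK_l)\|_{L^1}+\|\E(d_k'|\cK_l)\|_{L^1}\big)\precsim b_l^{2-p}.
\end{equation}
The terms $k=l-1$ and $k=l$ are covered by \eqref{Y}. For $k\le l-2$ we have $\E(Y_k|\cK_l)=0$. In $X_k$ and $X_k'$, replace each $x_i$ by $x_i^{(l-1)}$. This produces centered variables independent of $\cK_l$. By Lemma \ref{coupling}, the total $L^1$ error over all $k\le l-2$ is $O(b_l^{2-p})$. This proves \eqref{conditional}.

Since $|Y_l|\le2b_l$, \eqref{conditional} gives $\sum_{k\le l}|\E Y_ld_k|\precsim b_l^{3-p}$. The term $k=l+1$ obeys the same bound by \eqref{Y}. The terms $k\ge l+2$ vanish, because $Y_l$ is independent of $\cK_{l+2}$. By \eqref{sums}, $|\E\,Y(S_n-Y)|\precsim\rho_j^2$.

Likewise $|d_l'|\le4b_l$, so
\[
\E\Big(\sum_{l\le L}d_l'\Big)^2\le2\sum_{l\le L}\sum_{k\le l}|\E d_k'd_l'|\precsim\sum_{l\le L}b_l^{3-p}\precsim\rho_j^2.
\]
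Finally, $S_n-Y-\sum_{l\le L}d_l'$ is obtained by centering $\sum_{l\le L}(X_l-\theta_l(X_l))$. Its $L^2$ norm is at most $\|\sum_{l\le L}R_l\|_{L^2}\precsim\rho_j$, by Lemma \ref{tails}. This proves \eqref{goal}.
\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm}}
Let $n\in I_L$ and $L\in\Gamma_j$, with $j\ge1$. By \eqref{approx} and Lemma \ref{gauss}, $S_n=B_{t_L}+o(M_j)$ a.s. By Lemma \ref{variance} and \eqref{rho},
\[
|\Sigma_n^2-t_L|=o(M_j^2/j),\qquad\max(\Sigma_n^2,t_L)\le C2^j.
\]
Fix $\varepsilon>0$. For large $j$, cover $[0,C2^j]$ by at most $2^j$ intervals of length $\varepsilon^2M_j^2/j$. On each of them, $B$ moves more than $2\varepsilon M_j$ from its initial value with probability at most $4e^{-2j}$. The Borel--Cantelli lemma gives $|B_{\Sigma_n^2}-B_{t_L}|\le8\varepsilon M_j$ for all large $n$, a.s. Hence $S_n=B_{\Sigma_n^2}+o(M_j)$ a.s.

By \eqref{lower}, $\Sigma_n^2\ge\sum_{l\in\Gamma_{j-1}}e(I_l)\ge2^{j-1}$. Therefore
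\[
M_j\le\sqrt2\,M_{j-1}\le\sqrt2\,b(2^{j-1})\le\sqrt2\,b(\Sigma_n^2),
\]
which proves (ii). For the last assertion, define $G_k$ by $\sum_{k\le n}G_k=B_{t_L}$ for $n\in I_L$. \qed

\subsection*{Proof of Theorem \ref{sharp}}

Let $\alpha\le\frac12$, and let $b$ be a rate with $\sum_nb(n)^{-p}=\infty$. We first show that
\begin{equation}\label{fail}
\PP\Big(\limsup_n|S_n-B_{\Sigma_n^2}|/b(n)=\infty\Big)>0.
\end{equation}
As in \cite{CDKM}, the obstruction comes from long laminar intervals.

Fix $A\ge1$, put $\ell_n=\lceil Ab(2n)\rceil$, and consider only those $n$ with $\ell_n\le n$. Over these $n$ we still have $\sum\ell_n^{-p}=\infty$, since the others contribute at most $\sum n^{-p}$. Let $z_n=z((n,n+\ell_n])$. For $0<u\le\frac12$ we have $u^{-\alpha}-(T_\alpha u)^{-\alpha}\le\alpha2^\alpha\le1$, so $z_n\ge(1+\ell_n)^{-p}$. The event
\[
E_n=\{n\in\cR,\ (n,n+\ell_n]\text{ is laminar}\}=\{\tfrac12<x_{n-1}\le\tfrac12(1+z_n)\}
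\]
has $\PP(E_n)\approx z_n$. Hence $\sum\PP(E_n)=\infty$. If $n<n'\le n+\ell_n$, then $E_n\cap E_{n'}=\emptyset$. If $n'>n+\ell_n$, Lemma \ref{restart}(a) at time $n'$ gives
\[
\PP(E_n\cap E_{n'})\le3\,\PP(E_n)z_{n'}\precsim\PP(E_n)\PP(E_{n'}).
\]
By the Kochen--Stone form of the Borel--Cantelli lemma \cite{KS}, infinitely many $E_n$ occur with probability at least $c_1>0$, where $c_1$ does not depend on $A$.

Since $h_k\ge c$, we have $\phi_k(0)\le-c/2$. By Lemma \ref{restart}(c), $|S_{n+\ell_n}-S_n|\ge c\ell_n/2-C$ on $E_n$. By \eqref{cov}, the corresponding increment of $B_{\Sigma_n^2}$ is Gaussian with variance $O(\ell_n\log(2n))$. As $\ell_n\ge b(1)n^\alpha$, this increment is $o(\ell_n)$ a.s. So, a.s., if $n$ is large and $E_n$ occurs, then one of $k=n$ and $k=n+\ell_n$ satisfies
\[
|S_k-B_{\Sigma_k^2}|\ge c\ell_n/5\ge cAb(k)/5.
\]
Letting $A\to\infty$ proves \eqref{fail}.

Suppose $\alpha<\frac12$. Every interval $I$ of length $\ell=\lceil2K/c\rceil$ has $|D_I|\ge K$ and $z(I)\ge2^{-\ell}$, so $e(I)\succsim1$ by Lemma \ref{key}. With \eqref{lower} and \eqref{cov} this gives $\Sigma_n^2\approx n$ for large $n$. Now (i) follows from \eqref{fail} for the rate $b(Ct)$, where $C\ge1$ and $\Sigma_n^2\le Cn$.

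If $\alpha=\frac12$, then $\Sigma_n^2\precsim n\log(2n)$ by \eqref{cov}. So (ii) follows from \eqref{fail} with $b(t)=\sqrt{t\log(2t)}$. \qed

\section{Applications of Theorem \ref{thm}}

In this section $\alpha<\frac12$, $\phi$ is Lipschitz, and $\phi_k=\phi-\int\phi\circ T^k\,dm$. Constants may now depend on $\phi$ and on the parameters. Call $\phi$ a \emph{coboundary} for $T_\beta$ if $\phi=c+\psi\circ T_\beta-\psi$ a.e.\ for some measurable $\psi$ and constant $c$. The two theorems below extend the applications in \cite{Su} from $\frac18$ to $\frac12$, with an explicit error.

\begin{lemma}\label{window}
Suppose $\phi$ is not a coboundary for $T_\beta$, where $0<\beta\le\alpha$. There are $\ell\ge1$ and $\delta>0$ with the following property. For every sequence $\beta_k\in(0,\alpha]$, every interval $I$ of length $\ell$ on which $|\beta_k-\beta|<\delta$ has $e(I)\ge1$.
\end{lemma}

\begin{proof}
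First take $\beta_k=\beta$ for all $k$. By Theorem \ref{memory}(b), $\sum_k\|h_{k+1}-h_k\|_{L^1}<\infty$, so $\int\phi h_k\,dm$ has a limit $c$. If $\Sigma_n$ were bounded, $\psi=\limsup_nS_n$ would be finite a.e.\ by Theorem \ref{thm}. The identity
\[
S_n\circ T_\beta=S_{n+1}-\phi\circ T_\beta+\int\phi h_{n+1}\,dm
\]
would then give $\phi=c+(\psi+\phi)-(\psi+\phi)\circ T_\beta$, a contradiction. Hence $\Var_m(\sum_{k=1}^\ell\phi\circ T_\beta^k)\to\infty$, where $T_\beta^k$ is the $k$-th iterate.

For a general sequence and $I=(i,i+\ell]$, the lower bound on $h_i$ and \eqref{upper} give
\[
\Var_m\Big(\sum_{k\in I}\phi\circ T_{i+1}^k\Big)\le C\,\E S_I^2\le C'(1+e(I)),
\]
with $C'$ depending only on $\alpha$ and $\Lip(\phi)$. The left side is continuous in $(\beta_k)_{k\in I}$, by bounded convergence. Choose $\ell$, and then $\delta$, so that it exceeds $2C'$.
\end{proof}

\begin{theorem}[Nearby maps]
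Suppose $\phi$ is not a coboundary for $T_\beta$, where $0<\beta\le\alpha<\frac12$. There is $\delta>0$ such that, if $\beta_k\in(0,\alpha]$ and $|\beta_k-\beta|<\delta$ for all $k$, then $\Sigma_n^2\approx n$ for large $n$, and for each $\epsilon>0$ there is a Brownian motion $B$ with
\begin{equation}\label{linear}
S_n=B_{\Sigma_n^2}+o\big(n^\alpha(\log n)^{\alpha+\epsilon}\big)\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{window}, \eqref{lower} and \eqref{cov} give $\lfloor n/\ell\rfloor\le\Sigma_n^2\precsim n$. Apply Theorem \ref{thm}.
\end{proof}

\begin{theorem}[Random compositions]
Let the $\beta_k$ be independent with a common law on $(0,\alpha]$, $\alpha<\frac12$. Suppose $\phi$ is not a coboundary for $T_\beta$, for some $\beta>0$ in the support of this law. Then for almost every sequence $(\beta_k)$, $\Sigma_n^2\approx n$ for large $n$ and \eqref{linear} holds.
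\end{theorem}

\begin{proof}
By the law of large numbers, almost surely a positive proportion of the intervals $(i\ell,(i+1)\ell]$ satisfy the hypothesis of Lemma \ref{window}. Conclude as before.
\end{proof}

We do not claim that \eqref{linear} is optimal for typical random sequences. See \cite{DHL} for other limit theorems for random intermittent maps.

\begin{remark}[Slow variance]
Arbitrarily slow growth already occurs with one observation and two maps. Let $\chi(x)=x(1-x)$ and $\phi=\chi\circ T_\beta-\chi$, which is Lipschitz. Take $\beta_k=\beta$, except that $\beta_{k_i+1}=\beta'\ne\beta$ along a sequence $1\le k_1<k_2<\cdots$. Then
\[
\sum_{k\le n}\phi(x_k)=\chi(x_{n+1})-\chi(x_1)+\sum_{k_i\le n}f(x_{k_i}),\qquad f=\chi\circ T_\beta-\chi\circ T_{\beta'}.
\]
The function $f$ is Lipschitz and not constant, so $\Var f(x_k)\succsim1$. If all gaps $k_{i+1}-k_i$ exceed a large constant, Corollary \ref{decay} gives $\Sigma_n^2\approx\#\{i:k_i\le n\}$ for large $n$. Theorem \ref{thm} applies however sparse the $k_i$ are.
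\end{remark}

\end{document}
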